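# Signature sequences and singular intersections of two real quadrics in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tu, Wang, Mourrain and Wang classified the intersections of two real quadrics in $\mathbb{RP}^3$ by signature sequences, and asked what happens in higher dimensions. We treat all dimensions and all pencils, including degenerate ones. The signature sequence, with one extra bit when it is constant, determines the regular neighbourhood of the intersection up to ambient isotopy and projective transformation. In particular it determines the homotopy type. For non-degenerate pencils whose real members have corank at most one, it determines the embedded topological type. The three-dimensional theorem is false as stated in $\mathbb{RP}^4$. We replace it by a classification valid in every dimension, with an exact count and a polynomial-time rational algorithm.

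## 1. Introduction

A *pair* $q=(A,B)$ consists of two real quadratic forms in $n$ variables, identified with symmetric matrices. Their common zero sets are $X(q)\subset\mathbb{RP}^{n-1}$ and $X_{\mathbb C}(q)\subset\mathbb{CP}^{n-1}$. A *root* is a point $[a:b]\in\mathbb{CP}^1$ where the rank of $aA+bB$ is below its maximum. The pair is *degenerate* if $\det(aA+bB)\equiv0$. Put
$$q_\theta=A\cos\theta+B\sin\theta,\qquad i_q(\theta)=\text{number of positive eigenvalues of }q_\theta .$$

Two pairs *have the same signature sequence* if $i_q=i_{q'}\circ h$ for a homeomorphism $h$ of $S^1=\mathbb R/2\pi\mathbb Z$ that commutes with $\theta\mapsto\theta+\pi$. This is the sequence of [TWMW] with the root multiplicities forgotten. If $i_q$ is constant, the positive eigenspaces of $q_\theta$ form a vector bundle over $S^1$. The *parity* of $q$ is then $0$ if this bundle is orientable and $1$ otherwise.

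Let $f_q=(A(x)^2+B(x)^2)/|x|^4$. For small $\delta>0$, the *tube* $T(q)=\{f_q\le\delta\}$ is the regular neighbourhood of $X(q)$. The inclusion $X(q)\subset T(q)$ is a homotopy equivalence [Du].

Call two subsets of $\mathbb{RP}^{n-1}$ *equivalent* if a smooth ambient isotopy followed by a projective transformation carries one onto the other. Call them *topologically equivalent* if this holds with an isotopy by homeomorphisms.

### Previous results

* **Dimension three.** The main theorem of [TWMW] lists 35 morphologies for non-degenerate pencils in $\mathbb{RP}^3$. They are determined by the signature sequence (with multiplicities) and the degree of the minimal polynomial, using rational arithmetic. Dupont, Lazard, Lazard and Petitjean [DLLP] also cover degenerate pencils in $\mathbb{RP}^3$.
* **Smooth intersections in any dimension.** The function $i_q$ classifies these up to rigid isotopy; see Krasnov [Kr] and the account in [HT]. The topological types of their spherical double covers are described in [LdM, GL].
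* **Singular intersections in any dimension.** Agrachev and Lerario [AL, Le] compute the $\mathbb Z/2$ Betti numbers from $i_q$ and the parity. Certain singular intersections of diagonal quadrics have been studied further; see [ALL] and its references.
* **Algebra.** The classification of pairs up to congruence is classical [Th, LR].

### New results

**Theorem A.** Let $q,q'$ be arbitrary pairs in $n$ variables.

1. Suppose they have the same signature sequence and, if $i_q$ is constant, the same parity. Then $T(q)$ and $T(q')$ are equivalent. In particular, $X(q)$ and $X(q')$ are homotopy equivalent and have diffeomorphic complements.
2. The following are equivalent, where $r$ ranges over all pairs in any number $m\ge0$ of new variables:
   * (i) $i_q=i_{q'}$, and the parities agree if this function is constant;
   * (ii) $T(q\oplus r)$ and $T(q'\oplus r)$ are equivalent for all $r$;
   * (iii) $X(q\oplus r)$ and $X(q'\oplus r)$ have the same $\mathbb Z/2$ Betti numbers for all $r$.

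Thus the data known to determine the $\mathbb Z/2$ Betti numbers also determine, for example, the homotopy groups and the integral cohomology ring.

**Theorem B.** Let $q$ be non-degenerate, with $\operatorname{rank}q_\theta\ge n-1$ for all real $\theta$. If a pair $q'$ in $n$ variables has the same signature sequence, then $X(q)$ and $X(q')$ are topologically equivalent.

Neither hypothesis can be dropped. Moreover, in $\mathbb{RP}^4$ the signature sequence and the entire Segre symbol together do not determine the homeomorphism type (§7). So the theorem of [TWMW] needs a finer invariant in higher dimensions.

The *complex type* of a pair consists of its Segre symbol (the multiset of partitions formed by the Jordan block sizes at the roots) and its Kronecker indices. Two pairs have the same *morphology* if, after real linear changes of the variables and of the basis $(A,B)$, they are joined by a path of pairs of constant complex type. In §6 we define a *refined signature sequence*, which records at each real root the signatures of $n+1$ explicit matrices instead of one.

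**Theorem C.**

1. Two pairs have the same morphology if and only if they have the same refined signature sequence.
2. In that case, after a real projective transformation, an isotopy of $\mathbb{CP}^{n-1}$ commuting with conjugation carries $X_{\mathbb C}(q)$ to $X_{\mathbb C}(q')$. It can be chosen smooth if $\ker A\cap\ker B=0$.
3. For rational $A,B$, the refined sequence is computable by rational arithmetic in time polynomial in the input length.
4. Let $P(z)=\sum_k p(k)z^k$ be the generating function of partitions and $\varphi$ Euler's function. The number of morphologies in $n$ variables is the coefficient of $z^n$ in
$$R(z)\prod_{k\ge1}(1-z^{2k})^{-p(k)}\prod_{e\ge0}(1-z^{2e+1})^{-1},$$
where
$$R(z)=\frac34+\frac{P(z)^2P(z^2)}{4\,(2-P(z^2)^2)}-\sum_{m\text{ odd}}\frac{\varphi(m)}{4m}\log\bigl(2-P(z^m)^2\bigr)-\sum_{m\ge1}\frac{\varphi(2m)}{4m}\log\bigl(2-P(z^{2m})\bigr).$$
For non-degenerate pairs, omit the product over $e$.

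Discarding the pairs with $A,B$ linearly dependent gives:

| | $\mathbb{RP}^2$ | $\mathbb{RP}^3$ | $\mathbb{RP}^4$ | $\mathbb{RP}^5$ |
|---|---|---|---|---|
| non-degenerate pencils | 9 | 36 | 99 | 342 |
| all pencils | 13 | 50 | 155 | 510 |

The 36 classes are the 35 types of [TWMW], with their case 16 split into the two sequences listed there. The member of rank two is a pair of conjugate planes in one and a pair of real planes in the other.

To my knowledge, Theorems A and B and the general forms of C(2) and C(4) are new. Parts C(1) and C(3) are fairly direct applications of canonical forms and standard algorithms. As in [TWMW], different morphologies may have homeomorphic real loci.

## 2. Blocks

In variables $x_1,\dots,x_k$, with sums over ordered pairs, put
$$F_k=\sum_{i+j=k+1}x_ix_j,\qquad G_k=-\sum_{i+j=k+2}x_ix_j .$$
Define three kinds of pairs by giving $q_\theta$.

* **Real blocks** $J_k(\alpha)$, for $\alpha\in S^1$: $\ \sin(\theta-\alpha)F_k+\cos(\theta-\alpha)G_k$.
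* **Non-real blocks** $C_k(\zeta)$, for $\operatorname{Im}\zeta>0$: $\ \operatorname{Re}\bigl((\sin\theta-\zeta\cos\theta)F_k+\cos\theta\,G_k\bigr)$ on $\mathbb C^k=\mathbb R^{2k}$. Write $C=C_1(\sqrt{-1})$.
* **Kronecker blocks** $L_e$, for $e\ge0$: $\ 2\sum_{j=1}^e x_j(y_j\cos\theta+y_{j+1}\sin\theta)$, in $2e+1$ variables.

The canonical form theorem [Th, LR] says that *every pair is congruent to a direct sum of these blocks, unique up to order*. The usual sign of a real block is encoded by $-J_k(\alpha)=J_k(\alpha+\pi)$. The numbers $e$ are the Kronecker indices. Over $\mathbb C$, the block $C_k(\zeta)$ splits into two Jordan blocks with conjugate roots, and pairs are classified by their roots, block sizes and Kronecker indices.

With the convention $x_{k+1}=0$, the $a$-th entry of $(tF_k+G_k)x$ is $tx_{k+1-a}-x_{k+2-a}$. Hence $\det(tF_k+G_k)=\pm t^k$, and
$$\bigl((tF_k+G_k)^{-1}\bigr)_{ij}=\begin{cases}t^{\,i+j-k-2}&i+j\le k+1,\\0&\text{otherwise.}\end{cases}\tag{1}$$
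On $\{x_1=0\}$ the form $G_k$ is nonsingular, with $\lfloor(k-1)/2\rfloor$ positive and $\lfloor k/2\rfloor$ negative squares. By (1), the Schur complement of this subspace in $tF_k+G_k$ is $t^k$. Therefore
$$i_{J_k(\alpha)}=\begin{cases}\frac{k-1}2+\mathbf 1_{(\alpha,\alpha+\pi)}&k\text{ odd},\\[2pt] \frac k2-\mathbf 1_{\{\alpha\}}&k\text{ even},\end{cases}\qquad i_{C_k(\zeta)}=k,\qquad i_{L_e}=e.\tag{2}$$
Since $\operatorname{rank}q_\theta=i_q(\theta)+i_q(\theta+\pi)$, the function $i_q$ is constant exactly when $q$ has no real block.

Parity is additive and can be computed from any maximal positive subbundle. The block $C$ has parity $1$, because its positive line turns through $\pi$ as $\theta$ goes round the circle. The block $L_e=2x^TM_\theta y$ has parity $0$, because $\{(x,M_\theta^Tx)\}$ is a trivial maximal positive subbundle.

## 3. Tame families

First we recall why the tube does not depend on coordinates (compare [Du]). Let $f,g$ be nonnegative real algebraic functions on $\mathbb{RP}^{n-1}$ with the same zero set $X$. Along any analytic arc leaving $X$, both have positive derivative at small positive times. By the curve selection lemma, no convex combination of $df$ and $dg$ vanishes at points near $X$ and outside $X$. So for small $\delta$ the sets $\{(1-s)f+sg\le\delta\}$, $0\le s\le1$, are ambient isotopic.

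In a family of pairs, the difficulty is to choose $\delta$ uniformly. We control this through small eigenvalues, in the spirit of the eigenvalue curves of [TWMW] and of [AL, GLR]. A dot denotes $\partial/\partial\theta$.

Let a unit vector $x$ be a critical point of $f_q$ with value $\lambda^2$, where $\lambda>0$. Write $(A(x),B(x))=\lambda(\cos\theta,\sin\theta)$. The gradient of $A^2+B^2$ at $x$ is $4\lambda q_\theta x$. Hence
$$q_\theta x=\lambda x,\qquad \dot q_\theta(x)=0.\tag{3}$$

Let $q^s$ be a smooth family of pairs over a compact interval. A *small sequence* is a convergent sequence $(s_\nu,\theta_\nu,x_\nu,\lambda_\nu)\to(s_*,\theta_*,x_*,0)$ with
$$\theta_\nu\in\mathbb R,\qquad |x_\nu|=1,\qquad \lambda_\nu>0,\qquad q^{s_\nu}_{\theta_\nu}x_\nu=\lambda_\nu x_\nu .$$
No such sequence exists if the rank of $q^s_\theta$ is constant near $(s_*,\theta_*)$. The family is **tame** if every small sequence satisfies
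$$(\theta_\nu-\theta_*)\,\dot q^{s_\nu}_{\theta_\nu}(x_\nu)>0\quad\text{for all large }\nu .\tag{4}$$

**Lemma 1.**

(a) If no small sequence has $\dot q^{s_\nu}_{\theta_\nu}(x_\nu)=0$ for all $\nu$, then the tubes $T(q^s)$ are ambient isotopic. This applies to every tame family.

(b) Constant families are tame, and direct sums of tame families are tame.

*Proof.* (a) By (3) and compactness, there is one $\delta>0$ such that no $f_{q^s}$ has a critical value in $(0,\delta]$. The sets $\{f_{q^s}\le\delta\}$ are then tubes. They are moved into each other by the flow of a vector field $\partial_s+v$ tangent to $\{(x,s):f_{q^s}(x)=\delta\}$.

(b) By Rellich's theorem, $q_\theta$ has analytic eigenvalues $\mu_j(\theta)$ and analytic orthonormal eigenvectors $e_j(\theta)$ near $\theta_*$. Write $x_\nu=\sum c_je_j(\theta_\nu)$, summing over the $j$ with $\mu_j(\theta_\nu)=\lambda_\nu$. For $i\ne j$ we have $e_i^T\dot q\,e_j=(\mu_j-\mu_i)e_i^T\dot e_j$. Hence $\dot q(x_\nu)=\sum c_j^2\dot\mu_j(\theta_\nu)$.

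For large $\nu$, each $\mu_j$ in this sum vanishes at $\theta_*$, but not identically. So $(\theta-\theta_*)\dot\mu_j/\mu_j$ tends to a positive integer as $\theta\to\theta_*$. This gives (4).

Now suppose (4) fails infinitely often for a direct sum. Pass to a subsequence on which it always fails, and on which each component of $x_\nu$ is either always zero or nonzero with convergent direction. Each nonzero component gives a small sequence for its summand, and so contributes positively to (4). This is a contradiction. ∎

**Lemma 2.** Let $q^s_\theta=\sin(\theta-\alpha)F^s+\cos(\theta-\alpha)G^s$ have rank independent of $(s,\theta)$ for $\theta\not\equiv\alpha\pmod\pi$. Suppose the variables have real weights such that:

* every monomial of $F^s$ has weight $1$;
* every monomial of $G^s$ has weight $0$;
* $\ker G^s$ lies in the span of the coordinate vectors of positive weight.

Then the family is tame.

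*Proof.* Let $K$ be the diagonal matrix of weights and put $\beta=\theta-\alpha$. Euler's identity gives $2\langle Kx,q^s_\theta x\rangle=\sin\beta\,F^s(x)$. Also $F^s=\sin\beta\,q^s_\theta+\cos\beta\,\dot q^s_\theta$. For a unit eigenvector $x$ with eigenvalue $\lambda$, it follows that
$$\sin\beta\cos\beta\;\dot q^s_\theta(x)=\lambda\bigl(2\langle Kx,x\rangle-\sin^2\beta\bigr).$$
A small sequence has $\theta_*\equiv\alpha\pmod\pi$ and $x_*\in\ker G^{s_*}$. So the bracket tends to $2\langle Kx_*,x_*\rangle>0$. Near $\theta_*$, the factor $\sin\beta\cos\beta$ has the sign of $\theta-\theta_*$. ∎

Let $\sim$ be the equivalence relation generated by congruence and by belonging to a common tame family. By Lemma 1, if $q\sim q'$, then the tubes are equivalent and $q\oplus r\sim q'\oplus r$ for every $r$.

## 4. Proof of Theorem A

Write $cC$ for the direct sum of $c$ copies of $C$.

**Lemma 3.** For all $k\ge1$ and $e\ge0$:

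* **(M1)** $C_k(\zeta)\sim kC$.
* **(M2)** $L_{e+2}\sim L_e\oplus2C$ and $2L_1\sim2L_0\oplus2C$.
* **(M3)** $J_{k+2}(\alpha)\sim J_k(\alpha)\oplus C$.
* **(M4)** $L_1\oplus J_k(\alpha)\sim L_0\oplus J_{k+2}(\alpha)$.
* **(M5)** $J_2(\alpha)\oplus J_2(\alpha+\pi)\sim J_1(\alpha)\oplus J_1(\alpha+\pi)\oplus C$.

*Proof.* **(M1)** Scale $G_k$ to zero and move $\zeta$ to $\sqrt{-1}$ in the upper half-plane. Every $q_\theta$ stays nonsingular, so the family is tame. Then turn $F_k$ into a sum of squares by a complex linear substitution.

**(M2)** A family of forms $2x^TM^s_\theta y$ is tame if the matrix pencils $M^s_\theta$ have full row rank for all real $\theta$. This rank condition is open.

Let $M_\theta$ be the $e\times(e+1)$ pencil defining $L_e$, and let $N_\theta$ be the $2\times2$ rotation matrix. By (M1), the pair defined by $\operatorname{diag}(M_\theta,N_\theta)$ is $\sim L_e\oplus2C$. A generic small perturbation of this $(e+2)\times(e+3)$ pencil has full row rank at every point of $\mathbb{CP}^1$. By Kronecker's canonical form it defines $L_{e+2}$. The segment between the two pencils gives a tame family.

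Likewise, the $2\times4$ pencil $(N_\theta\ \ 0)$ defines a pair $\sim2L_0\oplus2C$. For a generic perturbation, the four rows of its two coefficient matrices are independent. Taking them as $y$-coordinates gives $2L_1$.

In the remaining moves the family is $q^s_\theta=\sin(\theta-\alpha)F^s+\cos(\theta-\alpha)G^s$, and $t=\tan(\theta-\alpha)$.

**(M3)** Put $m=k+2$, $a=\lfloor m/2\rfloor$ and $b=\lceil m/2\rceil$. For $0\le s\le s_0$, with $s_0$ small, take
$$F^s=F_m,\qquad G^s=G_m+s\,x_ax_b .$$
By (1), the principal submatrix of $(tF_m+G_m)^{-1}$ on $\{a,b\}$ has rank one, and its $(a,b)$ entry is $t^{-2}$. Hence
$$\det(tF^s+G^s)=\pm t^m(1+st^{-2})=\pm t^k(t^2+s).\tag{5}$$

So $q_\theta^s$ is singular only at angles $\theta_*\equiv\alpha\pmod\pi$, and there it has corank one. Near such an angle, its small eigenvalue is simple and equals $\mu=\eta\,t^k(t^2+s)$, where $\eta(s,\theta)$ is smooth and nowhere zero. Uniformly in $s$, as $\theta\to\theta_*$,
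$$(\theta-\theta_*)\frac{\dot\mu}{\mu}=(1+o(1))\Bigl(k+\frac{2t^2}{t^2+s}\Bigr)+o(1)>0 .$$
Since $\dot q^s_\theta(x)=\dot\mu$ for the unit eigenvector $x$, the family is tame.

For $s>0$, the pair has one non-real block $C_1(\zeta)$ and one real block of size $k$. Near $\theta=\alpha$ we have $\eta>0$, since this holds at $s=0$. So the index just after $\alpha$ exceeds the index at $\alpha$. By (2), the real block is $J_k(\alpha)$. Now apply (M1).

**(M4)** With $m=k+2$ and one extra variable $z$, take
$$F^s=F_m,\qquad G^s=G_m+2s\,x_mz .$$
At $s=0$ this is $J_{k+2}(\alpha)\oplus L_0$. In general,
$$tF^s+G^s=2x_m(tx_1-x_2+sz)+(tF_k+G_k)(x_2,\dots,x_{m-1}).$$
For $s>0$, replacing the coordinate $z$ by $sz-x_2$ shows that the pair is congruent to $L_1\oplus J_k(\alpha)$. For every $s$, the rank away from $\alpha$ modulo $\pi$ is $k+2$.

Give $x_i$ the weight $m/2+1-i$ and give $z$ the weight $k/2$. Then $F^s$ has weight $1$ and $G^s$ has weight $0$. The kernel of $G^s$ is spanned by $e_1$ and $se_2+e_z$, which involve only positive weights. Lemma 2 applies.

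**(M5)** Take
$$F^s=2x_1y_2+2x_2y_1+s\,x_1^2,\qquad G^s=-2x_2y_2 .$$
Then $\det q^s_\theta=\sin^4(\theta-\alpha)$. Give $x_1,x_2,y_1,y_2$ the weights $\frac12,-\frac12,\frac32,\frac12$. The kernel of $G^s$ is the $(x_1,y_1)$-plane, so Lemma 2 applies.

At $s=0$, the substitution $x=(u+v)/\sqrt2$, $y=(u-v)/\sqrt2$ gives $J_2(\alpha)\oplus J_2(\alpha+\pi)$.

For $s>0$ there are again two blocks, since $G^s$ has corank two. The rank of $F^s$ on $\ker G^s$ counts the blocks of size one, and it equals $1$. So the sizes are $1$ and $3$. Every nonsingular $q_\theta^s$ vanishes on the plane $x=0$, and so has index $2$. By (2), one block is at $\alpha$ and the other is at $\alpha+\pi$. Now apply (M3). ∎

### A normal form

Use (M1) and (M2) to replace all non-real and Kronecker blocks by copies of $C$ and $L_0$ and at most one $L_1$. If there is a real block, remove $L_1$ by (M4). Reduce the real blocks to sizes $1$ and $2$ by (M3). Finally apply (M5) as long as possible.

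Call the result a *normal form*. By (2), all the moves preserve $i_q$. If $i_q$ is constant, only (M1) and (M2) are used. Their families have constant rank, so they preserve parity.

**Lemma 4.** A normal form is determined by $n$, the function $i=i_q$, and the parity when $i$ is constant.

*Proof.* Let $a(\alpha)$ and $b(\alpha)$ count the blocks $J_1(\alpha)$ and $J_2(\alpha)$. By (2),
$$i(\alpha+0)-i(\alpha)=a(\alpha)+b(\alpha),$$
$$i(\alpha+\pi-0)-i(\alpha+\pi)=a(\alpha)+b(\alpha+\pi).$$
One of $b(\alpha)$ and $b(\alpha+\pi)$ is zero, so these equations determine $a$ and $b$.

Subtracting the contribution of the real blocks from $i$ leaves the constant $\#C+\#L_1$. If there is a real block, then $\#L_1=0$. Otherwise $\#L_1\in\{0,1\}$, and the parity is $\#C\bmod2$. In both cases $\#C$ and $\#L_1$ are determined. Finally, $n$ determines $\#L_0$. ∎

### Proof of A(1)

Let $i_q=i_{q'}\circ h$. Replacing $B$ by $-B$ if necessary, we may assume that $h$ preserves orientation. Lift it to an increasing map of $\mathbb R$ with $h(\theta+\pi)=h(\theta)+\pi$, and put
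$$h_s=(1-s)\,\mathrm{id}+sh.\tag{6}$$

In a normal form of $q$, replace each $J_k(\alpha)$ by $J_k(h_s(\alpha))$. This gives a smooth family $q^s$. Its end $q^1$ is a normal form with index function $i_{q'}$. By Lemma 4, $q^1\sim q'$.

It remains to check the hypothesis of Lemma 1(a) for $q^s$. Along a small sequence, $x_\nu$ eventually has nonzero components only in the real blocks with $h_{s_*}(\alpha)\equiv\theta_*\pmod\pi$. These blocks all have the same $\alpha$ modulo $\pi$. Their sum is therefore one fixed pair, evaluated at the angle $\theta-h_s(\alpha)+\alpha$. Constant families are tame, so $\dot q^{s_\nu}_{\theta_\nu}(x_\nu)\ne0$ for large $\nu$.

Thus the tubes are equivalent. Since $f_q$ has no critical value in $(0,\delta]$, the complement of $X(q)$ is diffeomorphic to the complement of $T(q)$. ∎

### Proof of A(2)

Part (1) and additivity give (i)⇒(ii), and (ii)⇒(iii) is clear.

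For (iii)⇒(i) we use two cases of Lerario's Betti number formula [Le, §4]. Consider a pair in $N$ variables whose index function $i$ has maximum $\mu<N$, and put $\Omega^d=\{i\ge d\}$. With $\mathbb Z/2$ coefficients:

* for $2\le d<\mu$, we have $b_{N-1-d}(X)=b_0(\Omega^d)-1+b_1(\Omega^{d-1})$;
* if $i\equiv\mu\ge1$, then $b_{N-1-\mu}(X)=\min(\mu,2)-\text{parity}$.

Fix $\alpha$, and let $r$ be the sum of $n+2$ copies of $J_2(\alpha)$. The index function of $q\oplus r$ equals $i_q(\alpha)$ at $\alpha$ and is at least $n+2$ elsewhere. For $2\le d\le n+1$, the number $b_{N-1-d}(X(q\oplus r))$ is therefore $1$ if $d-1\le i_q(\alpha)$, and $0$ otherwise. These numbers sum to $i_q(\alpha)$, so (iii) forces $i_q=i_{q'}$.

If this function is a positive constant, the second formula with $r$ empty shows that the parities agree. If it is zero, then $q=q'=0$. ∎

## 5. Isotopies of the intersection itself

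View $q^s$ as a map to $\mathbb C^2$. Suppose a vector field $v(x,s)$ and a $2\times2$ matrix function $\Lambda(x,s)$ satisfy
$$\partial_sq^s+dq^s(v)=\Lambda q^s.\tag{7}$$
Along a trajectory of $\partial_s+v$, the value of $q^s$ obeys a linear differential equation. So the flow preserves the zero set and its complement. This is the standard Thom–Mather method.

**Lemma 5.** Let $q^s$ be obtained from a sum of blocks by moving the parameters $\alpha$ and $\zeta$ smoothly, so that equal roots stay equal and distinct roots stay distinct. Then an isotopy of $\mathbb{CP}^{n-1}$ commuting with conjugation carries $X_{\mathbb C}(q^0)$ to $X_{\mathbb C}(q^s)$. It is smooth if there is no block $L_0$.

*Proof.* Assume first that there is no $L_0$, so the common kernel is zero. We solve (7) near any $(x_0,s_0)$ with $x_0\in\mathbb C^n\setminus0$.

If $dq^{s_0}$ has rank two at $x_0$, we can take $\Lambda=0$. Otherwise there is a complex basis $F,G$ of the pencil with $Gx_0=0$ and $Fx_0\ne0$ at $s=s_0$. Use the same linear combinations $F,G$ for nearby $s$.

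Split $\mathbb C^n=V\oplus W$, where $W$ is the sum of the complex blocks on which $G$ is nonsingular at $s_0$. Then $x_0\in V$. The summand $V$ consists of Kronecker blocks and of blocks belonging to at most one root. Hence $q^s|_V$ stays in one orbit of $GL(V)\times GL_2(\mathbb C)$.

The orbit map is a submersion onto the orbit. So (7) holds on $V$ with $v=E(s)x$ and $\Lambda=\Lambda(s)$, for smooth matrix functions $E,\Lambda$. Extend $E$ by zero on $W$. The remaining error in (7) is a pair of quadratic forms in the coordinates $w_j$ of $W$.

Choose $u\in V$ with $\partial_uF(x_0)\neq0$, and consider the Jacobian minors
$$\Delta_j=\partial_uF\,\partial_{w_j}G-\partial_uG\,\partial_{w_j}F .$$
As a vector, $\Delta=2(\partial_uF\cdot G|_W-\partial_uG\cdot F|_W)\,w$. This matrix is invertible near $(x_0,s_0)$, because $\partial_uG$ vanishes at that point. So each $w_j$ is a combination of the minors with smooth coefficients.

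By Cramer's rule, $\Delta_j$ times any smooth $\mathbb C^2$-valued function has the form $dq^s(v')$ with $v'$ smooth. The error can therefore be absorbed into $v$. This solves (7) locally.

Restrict each local solution to an affine chart, and extend it by $v(cx)=cv(x)$ and $\Lambda(cx)=\Lambda(x)$ for $c\in\mathbb C^*$. Equation (7) is affine in $(v,\Lambda)$. We may therefore glue with a partition of unity on $\mathbb{CP}^{n-1}\times[0,1]$, and then average with the conjugate solution. The flow on $\mathbb C^n\setminus0$ commutes with scalars and with conjugation, and gives the smooth isotopy.

If blocks $L_0$ occur, construct this flow for the sum of the other blocks. By homogeneity it extends continuously over the origin. Take its product with the identity on the common kernel, and projectivize. ∎

**Remark 6.** The local argument used only that $G|_W$ is nonsingular and that $q^s|_V$ stays in one orbit. At a real point $x_0$ we can take $G$ real. So, for a non-degenerate pair, any smooth deformation of a direct summand that never has a real root is induced by an isotopy of $\mathbb{RP}^{n-1}$: that summand always belongs to $W$.

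### Proof of Theorem B

The hypotheses can be read from the signature sequence, so they also hold for $q'$. They say that there is no Kronecker block and that each real root carries one block. The proof of A(1) then uses only congruences, (M1), (M3) and the motion (6). Remark 6 handles (M1), and Lemma 5 handles (6).

It remains to treat the family (M3) plus a fixed summand, for small $s\ge0$. Write
$$F=F_m+F'(x'),\qquad G^s=G_m+s\,x_ax_b+G'(x'),$$
where $m=k+2$ and $G'$ is nonsingular. The point $p=[e_1]$ lies on $X(q^s)$ for all $s$.

*Local equation at $p$.* Work in the chart $x_1=1$. Since $\partial F/\partial x_m=2$, we can use the coordinates
$$F,\qquad u=x_2,\qquad y=(x_3,\dots,x_{m-1},x').$$
Let $f_s(u,y)$ be the restriction of $G^s$ to $\{F=0\}$. For all $s$, we have $f_s(0)=0$ and $\partial_yf_s(0)=0$. At $s=0$, the quadratic part of $f_s(0,y)$ is the restriction of $G^0$ to $\{x_1=x_2=x_m=0\}$, which is nonsingular. The Morse lemma with parameters $(u,s)$ gives new coordinates $y=(y_+,y_-)$, still vanishing at $p$, in which
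$$f_s=g_s(u)+|y_+|^2-|y_-|^2,\qquad g_s(0)=0 .$$

*Claim: in a fixed neighbourhood of $p$, for all small $s\ge0$, the function $f_s$ has no critical point other than possibly $p$.*

At a critical point $x$ we have $(G^s+tF)x=D\,e_1$, with a small real Lagrange multiplier $t$. Here $D=D(t,s)$ is the Schur complement of $\{x_1=0\}$ in $G^s+tF$. It is the critical value of $G^s+tF$ on $\{x_1=1\}$, so $\partial_tD=F(x)=0$.

By (5), $D$ is $t^k(t^2+s)$ times a smooth nowhere zero function. As in the proof of (M3), $\partial_tD\ne0$ for small $t\ne0$, uniformly in $s\ge0$. Hence $t=0$ and $G^sx=0$.

If $k=1$, then $\partial_tD(0,s)=0$ forces $s=0$. If $k\ge2$, then $a\ge2$. In both cases $\ker G^s=\mathbb Re_1$, so $x=p$. This proves the claim.

*Transversality to spheres.* By the claim, $g_s'(u)\ne0$ for $u\ne0$. So $g_s(u)$ has the sign of $ug_s'(u)$. Put $\rho=F^2+u^2+|y|^2$. Suppose that $df_s=c\,d\rho$ at a point of $\{F=0\}$ other than $p$. Then $c\ne0$, and
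$$ug_s'(u)=2cu^2,\qquad |y_+|^2-|y_-|^2=c|y|^2 .$$
Thus $f_s\neq0$ at that point. Consequently $(F,G^s,\rho)$ is a submersion along $X(q^s)\setminus\{p\}$ in a fixed neighbourhood of $p$. On this punctured neighbourhood, (7) therefore has local solutions with $(\partial_s+v)\rho=0$.

*Gluing.* For small $s$, the point $[\ker G^s]$ is close to $p$. At a real point away from $p$ where $dq^s$ drops rank, the member of the pencil that is singular there is therefore nonsingular on the deformed summand. Put that summand into $W$. The family on $V$ is then constant, and the local argument of Lemma 5 solves (7).

Glue the local solutions on the complement of $p$, using near $p$ only those that preserve $\rho$. The resulting flow cannot approach $p$, so it exists for the whole parameter interval. It extends to an isotopy by homeomorphisms fixing $p$, which carries $X(q^0)$ to $X(q^s)$. ∎

## 6. Proof of Theorem C

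The substitution $x_i\mapsto(-1)^ix_i$ multiplies $F_k$ by $(-1)^{k+1}$ and $G_k$ by $(-1)^k$. So replacing $B$ by $-B$ turns $J_k(\alpha)$ into $J_k(-\alpha+k\pi)$. Accordingly, let a homeomorphism $h$ of $S^1$ commuting with the antipodal map act by
$$(k,\alpha)\mapsto\begin{cases}(k,h(\alpha))&\text{if $h$ preserves orientation,}\\(k,h(\alpha)+k\pi)&\text{if $h$ reverses it.}\end{cases}$$

The **refined signature sequence** consists of:

* the multiset of labels $(k,\alpha)$ of the real blocks, modulo this action;
* the multiset of partitions attached to the conjugate pairs of non-real roots;
* the Kronecker indices.

The first item can be read from signatures, without finding a canonical form. The method is a symmetric version of the usual Toeplitz rank test for Jordan chains (compare [GLR]).

Choose the basis of the pencil so that $B$ has maximal rank. For $\tau\in\mathbb C$, define a quadratic form in $k$ vector variables by
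$$H_k(\tau)=\text{coefficient of }t^{k-1}\text{ in }\bigl(A+(\tau+t)B\bigr)(\xi_0+t\xi_1+\dots+t^{k-1}\xi_{k-1}).$$
Thus $H_1(\tau)=A+\tau B$. Let $r_k$ be the rank of $H_k(\tau)$. For real $\tau$, let $\sigma_k$ be its number of positive squares minus its number of negative squares. Put $r_0=\sigma_0=0$.

**Lemma 7.** The number of Jordan blocks of size $k$ at $\tau$ is $r_{k+1}-2r_k+r_{k-1}$. If $\tau=\tan\alpha$ with $|\alpha|<\pi/2$, then
$$\#J_k(\alpha)-\#J_k(\alpha+\pi)=\sigma_{k+1}-\sigma_{k-1}.$$

*Proof.* Let $\tau$ be real. By §2, the form $A+(\tau+t)B$ is congruent over $\mathbb R[[t]]$ to a diagonal form. It has one entry $t^m$ for each $J_m(\alpha)$ and one entry $-t^m$ for each $J_m(\alpha+\pi)$. All other entries are $0$ or $\pm1$.

Such a congruence induces an invertible linear substitution in $\xi_0,\dots,\xi_{k-1}$. An entry $\pm t^m$ contributes $\pm\sum_{a+b=k-1-m}\xi_a\xi_b$ to $H_k$, in scalar variables. This adds $\max(k-m,0)$ to $r_k$. It adds $\pm1$ to $\sigma_k$ if $k-m$ is positive and odd, and $0$ otherwise. Both formulas follow. The rank computation is the same over $\mathbb C[[t]]$. ∎

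### Parts (1) and (2)

Consider a path of constant complex type. The maximal rank $\varrho$ of the pencil is constant along it. So is the degree of the binary form that is the greatest common divisor of the $\varrho\times\varrho$ minors.

Up to a scalar, this divisor varies continuously: any limit of normalized divisors divides the limiting minors and has the right degree. The number of distinct roots is also constant. Hence the roots move continuously without collisions, and real roots stay real.

Locally along the path, choose a basis in which $B$ has maximal rank. At each moving root, $r_k$ is lower semicontinuous. Its sum over all complex roots is fixed by the complex type. So each $r_k$ is locally constant, and therefore so is each $\sigma_k$ at a real root. By Lemma 7, the refined sequence is constant along the path.

The sequence is also invariant under changes of basis of the pencil. Indeed, $GL_2^+(\mathbb R)$ is connected, and $B\mapsto-B$ is built into the definition.

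Conversely, suppose the refined sequences agree. After replacing $B$ by $-B$ if necessary, the real blocks correspond under an orientation-preserving $h$. Move them by (6). Move the non-real roots to their targets through distinct points of the upper half-plane. This path has constant complex type and joins the two canonical forms, which proves (1). Lemma 5 applied to this path proves (2).

### Part (3)

Choose a rational basis in which $B$ has maximal rank. At most $n+1$ members of the pencil need to be tried.

The Smith form of $A+\tau B$ over $\mathbb Q[\tau]$ is computable in polynomial time [Vi]. Square-free decompositions and greatest common divisors then group the roots according to their partitions. Sturm sequences count and isolate the real roots in each group.

The polynomial solutions of $(A+\tau B)x(\tau)=0$ of degree less than $d$ form a space of dimension $\sum\max(d-e,0)$, summed over the Kronecker indices $e$. So rational linear algebra with $d\le n+1$ finds these indices.

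For $k\le n+1$, the matrix $H_k(\tau)$ has size at most $n(n+1)$, and its entries have degree at most one in $\tau$. Compute its characteristic polynomial over $\mathbb Q[\tau]$. The signs of its coefficients at the real roots are found by Sturm–Habicht sequences, in polynomial time and with rational arithmetic [BPR]. As in [TWMW], Descartes' rule then gives $r_k$ and $\sigma_k$ exactly, because all eigenvalues are real.

Lemma 7 now gives the real blocks in cyclic order. Two such lists are compared by trying at most $4n$ rotations and reflections.

### Part (4)

The two infinite products count the multisets of non-real partitions and of Kronecker indices. We show that $R(z)$ counts the real data.

Place $\ell\ge1$ real roots at the angles $j\pi/\ell$. To each $j\in\mathbb Z/2\ell$ attach a *letter* $c_j$. This is the ordered pair of partitions, not both empty, formed by the block sizes at $j\pi/\ell$ and at its antipode. Letters have generating function $S(z)=P(z)^2-1$.

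Let $\iota$ exchange the two partitions, and let $\omega$ exchange only their odd parts. Then $c_{j+\ell}=\iota c_j$, and the number of variables is the total size of $c_0,\dots,c_{\ell-1}$. We must count these words modulo the dihedral group of order $4\ell$, whose reflections also apply $\omega$ to every letter.

Write $S_\gamma$ for the generating function of the letters fixed by $\gamma$. Treating each part size separately gives
$$S_\iota=P(z^2)-1,\qquad(1+S_\omega)(1+S_{\iota\omega})=P(z)^2P(z^2).$$
We apply Burnside's lemma.

*Rotations.* For odd $m\mid\ell$, each of the $\varphi(m)$ rotations of order $m$ fixes words with generating function $S(z^m)^{\ell/m}$. For any $m\mid\ell$, each of the $\varphi(2m)$ rotations of order $2m$ has the half-turn as a power. All letters of a fixed word are then fixed by $\iota$, and we get $S_\iota(z^m)^{\ell/m}$. Dividing by $4\ell$ and summing over $\ell$ gives the two logarithmic sums in $R$.

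*Reflections.* There are two kinds, with $\ell$ of each. Their fixed words have the generating functions
$$S_\omega\,S(z^2)^{(\ell-1)/2}\quad\text{and}\quad S_{\iota\omega}\,S(z^2)^{(\ell-1)/2}\qquad(\ell\text{ odd}),$$
$$S_\omega S_{\iota\omega}\,S(z^2)^{(\ell-2)/2}\quad\text{and}\quad S(z^2)^{\ell/2}\qquad(\ell\text{ even}).$$
Their total contribution is
$$\frac14\left(\frac{(1+S_\omega)(1+S_{\iota\omega})}{1-S(z^2)}-1\right).$$
Adding $1$ for $\ell=0$ gives $R$. ∎

Expanding,
$$R=1+z+4z^2+10z^3+32z^4+89z^5+296z^6+\cdots .$$
For $n=3,4,5,6$ this gives $19,59,167,526$ morphologies, of which $11,39,102,346$ are non-degenerate. Linearly dependent pairs correspond to single quadratic forms up to sign. They account for $\lfloor(n+2)^2/4\rfloor$ classes, of which $\lfloor n/2\rfloor+1$ are non-degenerate. Subtracting gives the table in §1.

## 7. Sharpness

**The parity is needed.** In $\mathbb{RP}^2$, the pairs $(xy,\,xz)$ and $(x^2-y^2,\,xy)$ both have $i\equiv1$. The first defines a line and a point, and the second defines a single point. All real members have rank two, so this also shows that Theorem B needs non-degeneracy.

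**Theorem B fails in corank two.** The pairs $(y^2+2xz-w^2,\ yz)$ and $(xy-zw,\ y^2-w^2)$ are cases 26 and 35 of [TWMW], and have the same signature sequence. The first defines three circles through one point, and the second a chain of three circles. These are homotopy equivalent but not homeomorphic.

**The theorem of [TWMW] does not extend unchanged to $\mathbb{RP}^4$.** Put
$$B=2yz,\qquad A=2xz+y^2+u^2-v^2,\qquad A'=2xz-y^2+u^2+v^2 .$$
Both $tA+B$ and $tA'+B$ have signature $(3,2)$ for $t>0$, $(1,1)$ for $t=0$, and $(2,3)$ for $t<0$. Both pencils have Segre symbol $[(311)]$ and minimal polynomial $t^3$.

The set $X(A,B)$ is the union of a torus in $\{y=0\}$ and a quadric cone in $\{z=0\}$, which meet along two lines. It remains connected when any one point is removed.

The set $X(A',B)$ is the union of a sphere and a quadric cone, which meet only at $[1:0:0:0:0]$. Removing that point disconnects it.

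So the two surfaces are not homeomorphic. By Theorem A their tubes are equivalent, while the refined signature sequence distinguishes them.
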